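\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\OK{\mathcal{O}_K}
\def\OS{\mathcal{O}_S}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}}
\DeclareMathOperator*{\avg}{avg}

\title{Euclidean minima below Davenport's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{S:intro}

Let $K$ be a number field of degree $n\geq 2$, and write $D$ for the absolute value of its discriminant. Given a finite set $S$ of prime ideals, let $\OS$ be the ring of $S$-integers and put $N_S(x)=|N_{K/\Q}(x)|\prod_{\fp\in S}N\fp^{-v_\fp(x)}$. The Euclidean minimum of $\OS$ is
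\[
  M_S(K)=\sup_{\xi\in K}\,\inf_{\gamma\in\OS}N_S(\xi-\gamma),
\]
and $\OS$ is norm-Euclidean whenever $M_S(K)<1$. We drop the subscript when $S$ is empty. The basic obstruction to the Euclidean algorithm is the following (see \cite{davenport,cassels}).

\begin{theorem}[Davenport]
If $\OK$ has unit rank one, then $M(K)\gg D^{1/2}$.
\end{theorem}

Thus only finitely many fields of unit rank one are norm-Euclidean; the complex cubic ones have recently been determined \cite{BBT}. Van der Linden \cite{vdL} extended the finiteness to rings of $S$-integers of unit rank one.

In higher rank, Heilbronn \cite{heilbronn} proved finiteness for the cyclic fields of a given prime degree. Lezowski and McGown \cite{LM} found the complete lists in degrees $5$ and $7$ under the GRH; see \cite{BBKMST,bagger} for later unconditional work. These results rest on one totally ramified prime, and Heilbronn suspected that there is no general obstruction in higher rank. He singled out the totally real cubic fields, and a family of real cyclic quartic fields containing $\Q(\sqrt5)$, as possible sources of infinitely many norm-Euclidean fields (see \cite{lemmermeyer}).

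A proof of this would produce infinitely many fields of class number one. Still, one can ask whether the Euclidean minimum must fall far below $D^{1/2}$ once the class group is trivial and the unit rank is large enough. The known results in higher rank \cite{cerri,SW,mcgown} concern rationality, isolation and computability. We are not aware of any that saves a power of $D$ over Davenport's bound with a bounded unit rank.

The main goal of this paper is to obtain such a saving for rings of $S$-integers. Let $d(K)$ denote the least number of generators of the class group of $K$, so that $d(K)$ primes are needed just to make $\OS$ principal.

\begin{theorem}\label{T:uncond}
There is an absolute constant $\delta>0$ with the following property. Fix a number field $k$. Every quadratic extension $K$ of $k$ has a set $S$ of at most $d(K)+O_k(1)$ prime ideals such that
\[
  M_S(K)\leq D^{1/2-\delta}.
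\]
\end{theorem}

This is unconditional. It covers all quadratic fields, as well as Heilbronn's quartic family. Under the GRH (for Hecke $L$-functions) we can treat every number field, and no power of $D$ survives.

\begin{theorem}\label{T:eps}
Assume the GRH, and let $0<\varepsilon\leq 1/2$. If $K$ has degree $n$ and $D$ is sufficiently large in terms of $n$ and $\varepsilon$, then there is a set $S$ of at most $d(K)+O_n(1/\varepsilon)$ prime ideals such that
\[
  M_S(K)\leq D^{\varepsilon}.
\]
\end{theorem}

In particular, for fields of class number one, such as the cyclic fields considered in \cite{LM}, the unit rank of $\OS$ is bounded independently of $D$.

O'Meara \cite{omeara} showed that every number field has some $S$ for which $\OS$ is norm-Euclidean. Our method also bounds the number of primes this takes.

\begin{theorem}\label{T:NE}
Assume the GRH. Every field $K$ of degree $n$ has a set $S$ of at most
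\[
  d(K)+O_n\!\left(\frac{\log D}{\log\log D}\right)
\]
prime ideals such that $M_S(K)\leq 1/2$. In particular, $\OS$ is norm-Euclidean.
\end{theorem}

In each odd prime degree there are infinitely many cyclic fields that require $\gg\log D/\log\log D$ primes; see Section~\ref{S:lower}.

These theorems fall short of Heilbronn's question, which concerns $S=\emptyset$. We use the freedom to choose $S$ in an essential way, and we give no bound on the norms of its primes. Moreover, while $d(K)$ is expected to be bounded for infinitely many fields of each degree, we know no proof of this.

\section{Summary}\label{S:summary}

Implied constants may depend on $n$ throughout. We write $N\fn$ for the norm of an ideal and $\varphi(\fn)=|(\OK/\fn)^\times|$.

Suppose $S_0$ is a finite set of primes generating the class group, and $\fq$ is an ideal of $\OK$ prime to $S_0$. Then $R=\mathcal{O}_{S_0}$ is a principal ideal domain, and the group $G=(\OK/\fq)^\times$ acts on the finite group $A=\fq^{-1}R/R$. Let $U\subseteq G$ be the image of $R^\times$. For $\fn\mid\fq$, put $A_\fn=\fn^{-1}R/R$, and let $A_\fn^*$ be the set of its $\varphi(\fn)$ elements whose denominator is exactly $\fn$. If $V$ is a subgroup of $G$, then $V_\fn$ denotes its image in $(\OK/\fn)^\times$. We call an element of $A$ \emph{$T$-small} if it has a representative $\alpha\in K$ with $N_{S_0}(\alpha)\leq T$.

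The first step reduces the problem to a finite one.

\begin{proposition}\label{P:reduction}
One can choose $S_0$, with $|S_0|\leq d(K)+n+1$, and $\fq$ so that the following holds. Let $T\geq 1/2$, and let $W\subseteq G$ be generated by $U$ and $s$ further elements. If every nonzero $W$-orbit in $A$ contains a $T$-small element, then $M_S(K)\leq T$ for some $S$ with $|S|\leq|S_0|+s$.
\end{proposition}

We fix $S_0$ and $\fq$ in this way. We have no control over $\fq$, and $G$ may need far more generators than we can afford.

The second step detects small elements. Let $\kappa$ be the residue of $\zeta_K$ at $1$, and set
\[
  \mathcal{L}(\fn)=\max_\chi\,\sup_{t\in\R}\frac{|L(\frac12+it,\chi)|}{(1+|t|)^n}.
\]
Here $\chi$ runs over the characters of the ray class group modulo $\fn$, and the Euler factors at primes dividing $\fn$ are omitted. For a function $E\colon A\to\R$ we write
\[
  \mu(\fn)=\avg_{\xi\in A_\fn}E(\xi),\qquad
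  \sigma^2(\fn)=\avg_{\xi\in A_\fn^*}E(\xi)^2 .
\]
We say that $E$ is \emph{positive definite} if it is a linear combination of characters of $A$ with nonnegative coefficients.

\begin{proposition}\label{P:count}
Let $1/2\leq T\leq D^{1/2}$, and let $V$ be a subgroup of $G$ containing $U$. There is a $V$-invariant, positive definite function $E\colon A\to\R$ such that:
\begin{enumerate}
\item if $E(\xi)\neq-1$, then $V\xi$ contains a $T$-small element;
\item $\mu(\fn)\ll_\eta D^{1/2+\eta}\,T^{-1}N\fn^{-1/2}$ for all $\fn\mid\fq$ and all $\eta>0$;
\item for all $\fn\mid\fq$ with $\fn\neq\OK$,
\[
  \sigma^2(\fn)\ll\frac{N\fn}{\varphi(\fn)}\cdot\frac{\mathcal{L}(\fn)^2}{\kappa^2\,T\,|V_\fn|}\,.
\]
\end{enumerate}
\end{proposition}

Bounds for $L$-functions therefore deal with \emph{most} points whose denominator is at most a power of $D$. We need \emph{every} point, whatever its denominator. The next proposition bridges this gap, and it is the heart of the paper.

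Let $G^1$ be the subgroup of elements of $G$ that are congruent to $1$ modulo every prime dividing $\fq$. We call a subgroup $V$ \emph{full} if it contains $U$ and $G^1$, and $V_\fp=(\OK/\fp)^\times$ for every prime $\fp\mid\fq$.

\begin{proposition}\label{P:main}
Let $P$ be sufficiently large in terms of $n$, let $40/\log\log P\leq\varepsilon\leq1$, and let $2\leq Y\leq P$. Suppose $E\colon A\to\R$ is positive definite and invariant under a full subgroup, and that for $\fn\mid\fq$ we have
\begin{align}
  \mu(\fn)&\leq P\,N\fn^{-1/2}&&\text{always},\label{E:H1}\\
  \sigma^2(\fn)&\leq P^{-\varepsilon}&&\text{whenever }Y\leq N\fn\leq P^{100}.\label{E:H2}
\end{align}
Then there is a subgroup $V'\subseteq G$, generated by $O(1/\varepsilon)$ elements, such that $E$ is not identically $-1$ on $V'\xi$ for any $\xi\in A$ whose denominator has norm at least $Y$.
\end{proposition}

The generators of $V'$ are chosen at random. We show that the values of $E$ along many monomials in a few random elements behave almost independently. The exceptions come from frequencies that vanish modulo a large part of the denominator. Positivity lets us control those by passing to a random divisor of the denominator, small enough for \eqref{E:H2} to apply.

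The three propositions are proved in Sections~\ref{S:reduction}, \ref{S:count} and~\ref{S:main}. We deduce the theorems in Section~\ref{S:proofs}, and Section~\ref{S:lower} contains some lower bounds.

\section{Reduction to finitely many denominators}\label{S:reduction}

The idea of applying the following theorem to Euclidean minima is due to Cerri \cite{cerri}.

\begin{theorem}[{\cite[Theorem~2.1]{berend}}]\label{T:berend}
Let $\Sigma$ be a commutative semigroup of endomorphisms of a torus $\R^n/\Z^n$. Suppose that some $\tau\in\Sigma$ is such that every power $\tau^j$, $j\geq1$, has irreducible characteristic polynomial; that every common eigenvector has an eigenvalue of modulus greater than $1$ for some element of $\Sigma$; and that $\Sigma$ contains two multiplicatively independent elements. Then every closed $\Sigma$-invariant proper subset of the torus is finite.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{P:reduction}]
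Take an odd rational prime that splits completely in the Hilbert class field of $K$, and let $\pi$ generate a prime of $K$ above it. The ideal $(\pi^j)$ does not come from a proper subfield, so $\Q(\pi^j)=K$ for all $j\geq1$. Hence Theorem~\ref{T:berend} applies to $\Sigma=\{2^i\pi^j:i,j\geq0\}$ acting on $K_\R/\OK$, where $K_\R=K\otimes\R$.

Let $X$ be the set of points whose $\Sigma$-orbit avoids the image of the open set $\{|N_{K/\Q}(x)|<1/2\}$. It is closed and invariant, and $0\notin X$. So $X$ is finite. Choose a positive integer $Q$ annihilating $X\cap(K/\OK)$. Let $S_0$ consist of $(\pi)$, the primes above $2$, and $d(K)$ primes generating the class group. Let $\fq$ be the part of $Q\OK$ prime to $S_0$.

Now let $W$ be generated by $U$ and $g_1,\dots,g_s$. Every ray class contains infinitely many primes, so there are prime elements $\pi_i\equiv g_i\pmod\fq$ outside $S_0$. Let $S$ be the union of $S_0$ and the $(\pi_i)$. Every element of $W$ is then represented by an $S$-unit lying in $R$.

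Let $\xi\in K\setminus\OS$. After subtracting an element of $\OS$, we may assume that $\xi$ is integral at the primes of $S$. Let $\fm$ be its denominator. If $\fm\nmid\fq$, then $\xi\notin X$. So there are $u\in\Sigma$ and $\gamma\in\OK$ for which $\alpha=u\xi-\gamma$ has $|N_{K/\Q}(\alpha)|<1/2$. As $\alpha$ is integral at $S$, we have $N_S(\alpha)<1/2$. If $\fm\mid\fq$, the hypothesis gives an $S$-unit $u\in R$ and $\gamma\in R$ for which $\alpha=u\xi-\gamma$ has $N_{S_0}(\alpha)\leq T$. As $\alpha$ is integral at each $\pi_i$, we have $N_S(\alpha)\leq T$. In both cases $N_S(\xi-\gamma/u)=N_S(\alpha)\leq T$.
\end{proof}

\begin{lemma}\label{L:full}
Some full subgroup is generated by $U$ and $2n+1$ further elements.
\end{lemma}

\begin{proof}
For $\fp\mid p$, the principal units of $K_\fp$ are generated over $\Z_p$ by $[K_\fp:\Q_p]+1$ elements. So every Sylow subgroup of $G^1$ is generated by $2n$ elements, and the same is true of $G^1$. Add one element that is a primitive root modulo every prime dividing $\fq$.
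\end{proof}

\section{Counting small representatives}\label{S:count}

In this section we prove Proposition~\ref{P:count}. The argument is Hecke's unfolding, used together with bounds on the critical line in the same way as in \cite{ELMV}.

We give $K_\R$ the measure that is self-dual for the trace form. Fix a function $\rho\geq0$ on $K_\R$, depending only on the signature, with $\int\rho=1$ and $\hat\rho\geq0$. We take it to be a product over the infinite places of smooth radial functions supported in $|x_v|\leq1$; convolution squares will do.

Let $K^1$ be the group of elements of $K_\R$ with positive real coordinates and norm $1$. Let $\Omega$ be a bounded fundamental domain for the action of $\OK^\times$ on $K^1$ through absolute values. Let $\fa$ run over representatives of the ideal classes composed of primes in $S_0$. The natural map $\fq^{-1}\fa/\fa\to A$ is an isomorphism, and we write $\xi_\fa$ for the coset of $\fa$ corresponding to $\xi\in A$. Define
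\[
  F(\xi)=\frac{\sqrt D}{T}\,\avg_{\fa}\,\avg_{y\in\Omega}\,\sum_{\alpha\in\xi_\fa}
  \rho\!\left(\frac{y\alpha}{(TN\fa)^{1/n}}\right),
  \qquad
  E(\xi)=\avg_{v\in V}F(v\xi)-1 .
\]
The lattice $\fa$ has covolume $\sqrt D\,N\fa$. If $\fa^\vee$ is its dual, Poisson summation gives
\begin{equation}\label{E:poisson}
  F(\xi)=1+\avg_{\fa}\,\avg_{y\in\Omega}\sum_{0\neq\gamma\in\fa^\vee}
  \hat\rho\bigl((TN\fa)^{1/n}\gamma/y\bigr)\,e^{2\pi i\operatorname{Tr}(\gamma\xi_\fa)} .
\end{equation}
Hence $E$ is positive definite. If $F(\xi)\neq0$, some $\alpha\in\xi_\fa$ has $|N_{K/\Q}(\alpha)|\leq TN\fa$. Since $v_\fp(\alpha)\geq v_\fp(\fa)$ for $\fp\in S_0$, it follows that $N_{S_0}(\alpha)\leq T$. This proves (1).

Let $\Psi(x)$ be the constant multiple of $\int_{K^1}\rho(x^{1/n}y)\,dy$ for which $\int_0^\infty\Psi=1$. Its Mellin transform $\tilde\Psi(s)$ is a constant multiple of $\int_{K_\R}\rho(x)|N_{K/\Q}(x)|^{s-1}dx$. So $\tilde\Psi$ is holomorphic for $\Re s>0$ and decays rapidly on vertical lines there.

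Let $\fn\mid\fq$, and let $\theta$ be a $U$-invariant function on $A_\fn$. For a nonzero ideal $\fb$ of $\OK$, let $\theta(\fb)$ be the value of $\theta$ at any generator of $\fb\fn^{-1}R$. Each nonzero $\alpha\in\fn^{-1}\fa$ determines such an ideal by $(\alpha)=\fa\fb\fn^{-1}$. Each $\fb$ arises from exactly one $\fa$, and from one $\alpha$ up to units. Unfolding the average over $\Omega$ therefore gives
\begin{equation}\label{E:unfold}
  \sum_{\xi\in A_\fn}\theta(\xi)F(\xi)
  =\theta(0)\rho(0)\frac{\sqrt D}{T}
  +\frac{c}{T}\sum_{\fb}\theta(\fb)\,\Psi\!\left(\frac{N\fb}{TN\fn}\right),
\end{equation}
where $c$ depends only on $K$. Both \eqref{E:poisson} and \eqref{E:unfold} are valid for all $T>0$. Taking $\fn=\OK$, $\theta=1$ and letting $T\to\infty$, we find that $c=1/\kappa$.

We evaluate the sum over $\fb$ by Mellin inversion, moving the contour to $\Re s=1/2$. When $\theta=1$, the pole of $\zeta_K$ contributes $N\fn$ to \eqref{E:unfold}. Thus
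\[
  \mu(\fn)\ll\frac{\sqrt D}{TN\fn}+\frac{\mathcal{L}(\OK)}{\kappa\,(TN\fn)^{1/2}}\,.
\]
The convexity bound gives $\mathcal{L}(\OK)\ll_\eta D^{1/4+\eta}$, and the Brauer--Siegel theorem \cite{brauer} gives $\kappa\gg_\eta D^{-\eta}$. As $T\leq D^{1/2}$, we obtain (2).

Finally, let $\fn\neq\OK$ and write $\fn R=\nu R$. Let $\chi$ be a character of $(\OK/\fn)^\times/V_\fn$. Put $\theta(a/\nu)=\chi(a)$ on $A_\fn^*$ and $\theta=0$ elsewhere. Then $\fb\mapsto\theta(\fb)$ is a ray class character modulo $\fn$. It is principal exactly when $\chi$ is trivial, and in that case its $L$-function has residue $\kappa\varphi(\fn)/N\fn$. So the pole cancels the $-1$ in the definition of $E$, and for every $\chi$ we get
\[
  \avg_{\xi\in A_\fn^*}\theta(\xi)E(\xi)\ll\frac{(TN\fn)^{1/2}\mathcal{L}(\fn)}{\kappa\,T\varphi(\fn)}\,.
\]
There are $\varphi(\fn)/|V_\fn|$ such characters, and $E$ is $V$-invariant. Parseval's identity now gives (3). \qed

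\section{From most points to all points}\label{S:main}

Here we prove Proposition~\ref{P:main}, and we assume its hypotheses throughout. Since $E$ is positive definite, the average of $E$ over any coset of $A_\fn$ has modulus at most $\mu(\fn)$. In particular $\mu(\fn)\geq0$, and \eqref{E:H1} with $\fn=\OK$ gives
\[
  |E(\xi)|\leq E(0)\leq P .
\]
We will also use the crude bound
\begin{equation}\label{E:crude}
  \sum_{N\fd<Y}N\fd\leq Y^3\zeta_K(2)\leq2^nY^3 .
\end{equation}

\begin{lemma}\label{L:square}
Let $\fn\mid\fq$ with $N\fn\geq P^6$. If $\fn$ is prime, or if $N\fn\leq P^{12}$, then
\[
  \avg_{\xi\in A_\fn}E(\xi)^2\leq2^{n+1}P^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Suppose $\fn$ is prime. By fullness, $E$ takes a single value on the nonzero points of $A_\fn$, namely $(N\fn\,\mu(\fn)-E(0))/(N\fn-1)$. By \eqref{E:H1} this has modulus at most $2PN\fn^{-1/2}$. So the average is at most $5P^2/N\fn\leq5P^{-4}$.

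Suppose $N\fn\leq P^{12}$, and split $A_\fn$ into the sets $A_\fd^*$ with $\fd\mid\fn$. By \eqref{E:H2}, those with $N\fd\geq Y$ contribute at most $P^{-\varepsilon}$. By \eqref{E:crude}, the others contribute at most $P^2\cdot2^nP^3/P^6=2^n/P$.
\end{proof}

\begin{lemma}\label{L:batch}
Let $\fm\mid\fq$ with $N\fm\geq Y$, and let $\xi\in A_\fm^*$. Choose $g_0,\dots,g_8\in G$ independently and uniformly. The probability that $E$ is identically $-1$ on $\langle g_0,\dots,g_8\rangle\xi$ is at most $N\fm^{-\varepsilon/200}$.
\end{lemma}

\begin{proof}
Let $\fr$ be the radical of $\fm$, and put $L=\log N\fm$. We dispose of two cases first.

If $N\fm\leq P^{100}$, we use the fact that $g_0\xi$ is uniform on $A_\fm^*$. The probability is at most $\sigma^2(\fm)\leq P^{-\varepsilon}\leq N\fm^{-\varepsilon/100}$.

If $N\fm>P^{100}$ and $N\fr<N\fm^{1/2}$, we use the fact that $E$ is constant on the coset $G^1\xi=\xi+A_{\fm/\fr}$. Thus $|E(\xi)|\leq\mu(\fm/\fr)\leq PN\fm^{-1/4}<1$, and the probability is zero.

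From now on $L>100\log P$ and $\log N\fr\geq L/2$. Let $\mathcal{P}$ be the set of primes $\fp\mid\fm$ with $N\fp\geq\sqrt L$. We give each prime the weight $\log N\fp$. The primes of norm less than $\sqrt L$ have total weight $O(\sqrt L)$, so the total weight $\Lambda$ of $\mathcal{P}$ satisfies
\[
  \Lambda\geq L/3>33\log P .
\]
Fix a primitive additive character $\psi$ of $\OK/\fm$. As $E^2$ is positive definite, we may write
\[
  E(a\xi)^2=\sum_{c\in\OK/\fm}w(c)\psi(ca),\qquad w(c)\geq0,\qquad\sum_cw(c)\leq P^2 .
\]
By orthogonality, for each $\fn\mid\fm$,
\begin{equation}\label{E:mass}
  \sum_{c\equiv0\ (\mathrm{mod}\ \fn)}w(c)=\avg_{\zeta\in A_\fn}E(\zeta)^2 .
\end{equation}
Call $c$ \emph{degenerate} if the primes of $\mathcal{P}$ that divide $c$ have total weight greater than $\Lambda/2$. Let $b$ be the sum of $w(c)$ over the degenerate $c$.

\medskip
\emph{Step 1: we show that $b\leq P^{-\varepsilon/2}$.}
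Draw primes from $\mathcal{P}$ without replacement, with probabilities proportional to their weights. Stop as soon as their product $\fn$ has norm at least $P^6$. Either the last prime has norm at least $P^6$, or $N\fn\leq P^{12}$. We apply \eqref{E:mass} and Lemma~\ref{L:square} to the last prime in the first case, and to $\fn$ in the second. Since $w\geq0$, in both cases
\begin{equation}\label{E:sample}
  \sum_{c\equiv0\ (\mathrm{mod}\ \fn)}w(c)\leq2^{n+1}P^{-\varepsilon}.
\end{equation}
Every prime of $\mathcal{P}$ has weight at least $\frac12\log\log P$, so there are at most $1+12\log P/\log\log P$ draws.

Fix a degenerate $c$. Before each draw, the remaining primes that divide $c$ have weight at least $\Lambda/2-6\log P\geq\Lambda/4$. So each draw divides $c$ with conditional probability at least $1/4$. As $12\log4<17$, the probability that $\fn$ divides $c$ is at least
\[
  \tfrac14\,P^{-17/\log\log P}\geq\tfrac14\,P^{-17\varepsilon/40}.
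\]
Taking expectations in \eqref{E:sample} gives $b\leq2^{n+3}P^{-23\varepsilon/40}$. This is at most $P^{-\varepsilon/2}$ for large $P$, because $P^{3\varepsilon/40}\geq P^{3/\log\log P}$.

\medskip
\emph{Step 2: a moment estimate.}
Let $m=\lfloor L/(48\log P)\rfloor$, so that $L/(96\log P)\leq m\leq L$. Choose distinct monomials $M_1,\dots,M_m$ in eight variables, each exponent being at most $L^{1/8}$. Write $g=(g_1,\dots,g_8)$. The probability we want is at most
\begin{equation}\label{E:moment}
  \avg_{g_0,\,g}\ \prod_{j=1}^mE\bigl(g_0M_j(g)\xi\bigr)^2
  =\sum_{c_1,\dots,c_m}w(c_1)\cdots w(c_m)\ \avg_{g_0,\,g}\ \psi\bigl(g_0C(g)\bigr),
\end{equation}
where $C=c_1M_1+\dots+c_mM_m$. The tuples in which every $c_j$ is degenerate contribute at most $b^m$.

Consider a tuple in which some $c_j$ is not degenerate. By the Chinese Remainder Theorem, the last average in \eqref{E:moment} is a product of factors of modulus at most $1$, one for each prime dividing $\fm$. Let $\fp\in\mathcal{P}$ with $\fp\nmid c_j$. Then $C$ is a nonzero polynomial modulo $\fp$, of degree at most $8L^{1/8}\leq8N\fp^{1/4}$. By the Schwartz--Zippel lemma \cite{schwartz}, $\fp$ divides $C(g)$ with probability at most $8N\fp^{1/4}/(N\fp-1)$. When it does not, the local average over $g_0$ is a normalized Ramanujan sum. This equals $-1/(N\fp-1)$ if $\fp^2\nmid\fm$, and $0$ otherwise. Hence the factor at $\fp$ has modulus at most
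\[
  \frac{8N\fp^{1/4}+1}{N\fp-1}\leq N\fp^{-1/2}.
\]
These primes have total weight at least $\Lambda/2\geq L/6$. So the whole average has modulus at most $e^{-L/12}$.

Altogether, \eqref{E:moment} is at most
\[
  b^m+P^{2m}e^{-L/12}\leq e^{-\varepsilon L/192}+e^{-L/24}\leq e^{-\varepsilon L/200},
\]
since $\varepsilon L$ is large when $P$ is.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
Let $V'$ be generated by $\lceil200(n+3)/\varepsilon\rceil$ independent batches of nine random elements of $G$. By Lemma~\ref{L:batch}, a given $\xi\in A_\fm^*$ with $N\fm\geq Y$ violates the conclusion with probability at most $N\fm^{-n-3}$. So the expected number of points that violate it is at most
\[
  \sum_{\fm\neq\OK}N\fm^{-n-2}\leq\zeta(n+2)^n-1<1 .
\]
Thus some choice of $V'$ has no such point.
\end{proof}

\section{Proofs of the theorems}\label{S:proofs}

We begin with an observation. If $\fn\neq\OK$ and $W_\fn=(\OK/\fn)^\times$, then $A_\fn^*$ is a single $W$-orbit. It contains the class of a generator of $\fn^{-1}R$, which is $\frac12$-small. Taking $W=G$ in Proposition~\ref{P:reduction}, we see that every field has some $S$ with $M_S(K)\leq1/2$. Only finitely many fields have bounded discriminant, so we may assume that $D$ is large in all three theorems.

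In each proof we choose a full subgroup $V$ and parameters $T$ and $P$, and we let $E$ be the function from Proposition~\ref{P:count}. The ratio $PT/D^{1/2}$ will exceed a fixed positive power of $D$, so \eqref{E:H1} follows from part (2) of that proposition. Once \eqref{E:H2} is checked, we obtain $V'$ from Proposition~\ref{P:main} and put $W=VV'$. By part (1), every $W$-orbit whose denominator has norm at least $Y$ then contains a $T$-small element. When $Y=2$ this covers all nonzero orbits, and Proposition~\ref{P:reduction} applies.

\begin{proof}[Proof of Theorem~\ref{T:uncond}]
Michel and Venkatesh \cite[Theorem~1.1]{MV} proved that there is an absolute constant $0<\vartheta<1/4$ such that $L(\frac12,\Pi)\ll_kC(\Pi)^{1/4-\vartheta}$. Here $\Pi$ is any automorphic representation of $\mathrm{GL}_1$ or $\mathrm{GL}_2$ over $k$ with unitary central character, and $C(\Pi)$ is its analytic conductor.

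A ray class character of $K$ modulo $\fn$, twisted by $|\cdot|^{it}$, induces such a representation of $\mathrm{GL}_2$, with $C(\Pi)\ll_kDN\fn\,(1+|t|)^n$. Let $\omega(\fn)$ be the number of primes dividing $\fn$. Allowing for the omitted Euler factors, we get
\[
  \mathcal{L}(\fn)\ll_k2^{\omega(\fn)}(DN\fn)^{1/4-\vartheta}.
\]
Set $\delta=\vartheta/204$, $T=D^{1/2-\delta}$, $P=D^{2\delta}$ and $Y=2$, and take $V$ from Lemma~\ref{L:full}. We have $N\fn/\varphi(\fn)\leq2^{\omega(\fn)}$, $8^{\omega(\fn)}\ll N\fn^{1/2}$ and $\kappa^{-2}\ll D^{\vartheta}$. So for $2\leq N\fn\leq P^{100}$, Proposition~\ref{P:count}(3) gives
\[
  \sigma^2(\fn)\ll_kD^{\delta-\vartheta}N\fn\leq D^{-3\delta}.
\]
Thus \eqref{E:H2} holds with $\varepsilon=1$. The group $W$ is generated by $U$ and $O(1)$ further elements, and the theorem follows.
\end{proof}

For the remainder of this section we assume the GRH. Littlewood's bound states that a primitive ray class character of analytic conductor $C$ at height $t$ satisfies
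\[
  |L(\tfrac12+it,\chi)|\leq\exp\bigl(O(\log C/\log\log C)\bigr).
\]
See \cite{chandee} for an explicit version; the pole of $\zeta_K$ affects only the implied constant. As $\zeta_K$ has no exceptional zero, we have $\kappa\gg1/\log D$ (see \cite{stark}). Also $\omega(\fn)\ll\log D/\log\log D$ when $N\fn\leq D^{100}$. Hence there is a constant $C_1=C_1(n)\geq40$ such that, with $\Delta=D^{C_1/\log\log D}$,
\begin{equation}\label{E:GRH}
  \sigma^2(\fn)\leq\frac{\Delta}{T\,|V_\fn|}\qquad\text{for }2\leq N\fn\leq D^{100}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:eps}]
Set $T=D^\varepsilon$, $P=D$ and $Y=2$, and take $V$ from Lemma~\ref{L:full}. For large $D$, \eqref{E:GRH} gives \eqref{E:H2} with $\varepsilon/2$ in place of $\varepsilon$. The group $W$ is generated by $U$ and $O(1/\varepsilon)$ further elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:NE}]
Set $T=1/2$, $P=D$ and $Y=\Delta^{12}$. By \eqref{E:crude}, the groups $(\OK/\fn)^\times$ with $\fn\mid\fq$ and $N\fn<Y$ have at most $2^nY^3$ nontrivial characters in all. Each of these is trivial on a random element of $G$ with probability at most $1/2$. So there are $O(\log Y)$ elements of $G$ that generate all of these groups. Let $V$ be generated by these elements and the group in Lemma~\ref{L:full}. Then $V_\fd=(\OK/\fd)^\times$ whenever $N\fd<Y$, and also whenever $\fd$ is a prime power.

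Let $\fn\mid\fq$ with $N\fn\geq Y$. Either $\fn$ has a prime power divisor $\fd$ with $N\fd\geq\sqrt Y$, or it has a divisor $\fd$ with $\sqrt Y\leq N\fd<Y$. In both cases
\[
  |V_\fn|\geq\varphi(\fd)\gg N\fd^{1/2}\geq\Delta^3 .
\]
By \eqref{E:GRH}, condition \eqref{E:H2} holds with $\varepsilon=C_1/\log\log D$. This deals with the denominators of norm at least $Y$. The smaller ones are covered by the observation at the start of the section. The group $W$ is generated by $U$ and
\[
  O(\log Y+\log\log D)=O(\log D/\log\log D)
\]
further elements, so Proposition~\ref{P:reduction} completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{T:eps} uses only the Lindel\"of Hypothesis. Similarly, the proof of Theorem~\ref{T:uncond} gives a power saving in any family of fields of fixed degree for which $\mathcal{L}(\fn)\ll D^{1/4-\vartheta}N\fn^{B}$ holds with some constants $\vartheta,B>0$.
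\end{remark}

\section{Lower bounds in the cyclic case}\label{S:lower}

Let $\ell$ be an odd prime. A norm-Euclidean ring is principal, so it must have $|S|\geq d(K)$. Suppose $K$ is cyclic of degree $\ell$ and its conductor is the product of the first $t$ primes congruent to $1$ modulo $\ell$. Then genus theory gives $d(K)\geq t-1\gg_\ell\log D/\log\log D$ for $t\geq2$, as claimed in Section~\ref{S:intro}.

There is a second obstruction, which is present whether or not $S$ generates the class group. It is a variation on Heilbronn's Criterion \cite[Lemma~3.2]{LM}, with an unramified modulus in place of the conductor.

\begin{proposition}\label{P:lower}
Let $K$ be a cyclic field of degree $\ell$ and prime conductor, in which every prime less than $y$ is inert. If $|S|=s$, then $M_S(K)\gg_{\ell,s}y$.
\end{proposition}

\begin{proof}
Among the first $2s+2$ primes congruent to $1$ modulo $\ell$, choose $s+1$ that are unramified in $K$ and lie below no prime of $S$. Let $m$ be their product, so that $m\ll_{\ell,s}1$. By linear algebra over $\Z/\ell\Z$, there is a Dirichlet character $\chi$ modulo $m$, of order $\ell$, with $\chi(N\fp)=1$ for all $\fp\in S$.

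The norm map from $(\OK/m)^\times$ to $(\Z/m\Z)^\times$ is surjective. So some $\alpha\in\OK$ prime to $m$ has $\chi(N_{K/\Q}(\alpha))\neq1$. For every $\gamma\in\OS$ we then have $\chi(N_S(\alpha-m\gamma))\neq1$. Thus the integer $N_S(\alpha-m\gamma)$ is not an $\ell$-th power, and it must have a prime factor that is not inert. It follows that $N_S(\alpha/m-\gamma)\geq y/m^\ell$.
\end{proof}

By the Chebotarev density theorem, such fields exist for every $y$.

\end{document}
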